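\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Energy balance with walls]{Energy balance in the two-dimensional inviscid limit: solid walls and exceptional times}
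\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two-dimensional periodic flows with forces converging in $L^2_tL^2_x$, a vanishing viscosity limit is energy balanced exactly when the convergence is strong in $L^2_tL^2_x$. We extend this characterization to smooth domains with solid walls, for arbitrary finite-energy data. Under Navier friction of size $O(\nu^{-1/4})$, no further hypothesis is needed. Under the no-slip condition, it suffices that the vorticity on the wall be $O(\nu^{-3/5})$ in $L^{5/2}$, which allows more than the laminar size $\nu^{-1/2}$. A similar condition covers every friction coefficient. We also determine the possible sets of times at which an energy balanced limit is not attained strongly. On the torus they are precisely the null $F_\sigma$ subsets of $(0,T]$. In particular, contrary to an earlier statement, the convergence need not be uniform in time, and we give the correct criterion for uniformity.
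\end{abstract}

\maketitle

\section{Introduction}

This article is about the kinetic energy of planar ideal flows that are limits of viscous flows. Along a smooth solution of the Euler equations, the energy changes only through the work of the external force. Weak solutions can violate this balance, and one would like to know when this happens for solutions selected by vanishing viscosity.

Without boundaries, much is known. Cheskidov, Lopes Filho, Nussenzveig Lopes and Shvydkoy \cite{CLNS} proved that such limits conserve energy if the initial vorticity is in $L^p$, $p>1$. Lanthaler, Mishra and Par\'es-Pulido \cite{LMP} showed that, for general $L^2$ data, conservation is equivalent to strong convergence of the velocities. Jin, Lanthaler, Lopes Filho and Nussenzveig Lopes \cite{JLLN} obtained this equivalence for forces converging in $L^2_tL^2_x$, and proposed the effect of a boundary as a problem for further study. Later results on the dissipation of periodic flows include \cite{DP1,ELN,DP2}. These arguments use the enstrophy inequality, which is lost at a wall because the wall creates vorticity.

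In domains with boundary, Kato's criterion \cite{Kato} and its formulation in terms of wall stress \cite{BT} characterize convergence to a smooth Euler solution. The criteria of \cite{DN,BTW} apply to weak solutions, but assume Onsager-type regularity in the interior and bounds near the wall. Two recent papers are closest to ours. For no-slip flows, Barker, Lopes Filho and Nussenzveig Lopes \cite{BLN} exclude anomalous dissipation away from the wall, for short times, assuming a uniform bound in $L^{1+}_tL^\infty_{x,\mathrm{loc}}$. For unforced flows with Navier friction and initial vorticity in $L^p$, $p>1$, Demmel \cite{Dem} proves strong convergence and energy conservation when the friction coefficient is $O(\nu^{-a})$ with $a<\min\{\frac{p-1}{2p},\frac14\}$. Neither paper characterizes energy balance for general finite-energy data.

We give such a characterization. Energy balance and strong convergence are equivalent in every smooth bounded domain when the friction coefficient is $O(\nu^{-1/4})$. For larger friction, including no-slip, they are equivalent under an integral bound on the wall vorticity. Nothing is assumed about the initial vorticity, the pressure, or the regularity of the limit. The main tool is a convex modification of the enstrophy density. It vanishes on the wall and differs from $\omega^2/2$ only in a layer whose thickness depends on the local value of $|\omega|$.

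Our second result is new already on the torus. The main theorem of \cite{JLLN} lists convergence in $C([0,T];L^2)$ as a third equivalent condition. We show that this condition is strictly stronger than the other two. Strong convergence holds exactly at those times at which the weakly continuous limit satisfies the energy identity, and the remaining times can form any null $F_\sigma$ subset of $(0,T]$.

\emph{Overview:} Section \ref{sec:setting} contains the definitions and the statements of Theorems \ref{thm:main} and \ref{thm:times}. The first is proved in Section \ref{sec:proof}, where the enstrophy inequality occupies subsection \ref{sec:enst}. The examples proving the second are constructed in Section \ref{sec:examples}. Section \ref{sec:conclusion} describes what remains open.

\section{Problem setting}\label{sec:setting}

Fix $T>0$ and let $\T^2=(\R/\Z)^2$. The fluid occupies a connected open set $\Omega\subset\T^2$ whose boundary is smooth or empty. This covers the torus, periodic channels and, after rescaling, all smooth bounded planar domains. We write $\bn$ for the outer unit normal, $\bt=\bn^\perp$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The space $H$ is the $L^2$-closure of the divergence-free fields in $C_c^\infty(\Omega)$.

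For $0<\nu\le1$ and $\alpha_\nu\in[0,\infty]$, consider
\begin{equation}\label{eq:ns}
\left\{
\begin{aligned}
&\partial_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\quad \dv u^\nu=0 &&\text{in }\Omega,\\
&u^\nu\cdot\bn=0,\quad 2(Du^\nu\,\bn)\cdot\bt+\alpha_\nu u^\nu\cdot\bt=0&&\text{on }\partial\Omega,\\
&u^\nu=u_0^\nu&&\text{at }t=0.
\end{aligned}\right.
\end{equation}
Here $Du$ is the symmetric gradient, and $\alpha_\nu=\infty$ stands for the no-slip condition $u^\nu=0$. If $\alpha_\nu<\infty$, the vorticity $\omega^\nu=\curl u^\nu$ satisfies
\begin{equation}\label{eq:navier}
\omega^\nu=(2\mathsf k-\alpha_\nu)\,u^\nu\cdot\bt\quad\text{on }\partial\Omega,
\end{equation}
where $\mathsf k$ is the curvature \cite[Lemma 2.1]{CMR}.

We use the standard two-dimensional theory of \eqref{eq:ns}; see \cite{BF} for no-slip and \cite{CMR,Kel,DW} for Navier conditions. For $u^\nu_0\in H$ and $f^\nu\in L^2(0,T;H)$ there is a unique solution in $C([0,T];H)\cap L^2_tH^1_x$. For every $\delta>0$ it belongs to $L^2(\delta,T;H^2)\cap H^1(\delta,T;L^2)$. It satisfies
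\begin{equation}\label{eq:energy}
\frac12\|u^\nu(t)\|_2^2+\int_0^t\varepsilon_\nu\,ds=e_\nu(t):=\frac12\|u_0^\nu\|_2^2+\int_0^t\langle f^\nu,u^\nu\rangle\,ds.
\end{equation}
The dissipation rate $\varepsilon_\nu=-\nu\langle\Delta u^\nu,u^\nu\rangle$ has the two expressions
\begin{equation}\label{eq:eps}
\varepsilon_\nu=2\nu\|Du^\nu\|_2^2+\nu\alpha_\nu\int_{\partial\Omega}|u^\nu|^2
=\nu\|\omega^\nu\|_2^2-\nu\int_{\partial\Omega}\omega^\nu\,u^\nu\cdot\bt .
\end{equation}
The boundary terms are absent in the no-slip case.

The following definitions are adapted from \cite{CLNS,JLLN}.

\begin{definition}
Let $u\in L^\infty(0,T;H)$ be a weak solution of the Euler equations with initial velocity $u_0\in H$ and force $f\in L^2(0,T;H)$. A \textbf{physical realization} of $u$ is a sequence of solutions of \eqref{eq:ns}, with $\nu\to0$, such that $u_0^\nu\to u_0$ in $L^2$, $f^\nu\wto f$ in $L^2_tL^2_x$, and $u^\nu\wto u$ weakly-$*$ in $L^\infty_tL^2_x$.
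\end{definition}

By Lemma \ref{lem:basic} below, such a $u$ has a weakly continuous representative on $[0,T]$. We always work with this representative.

\begin{definition}
Let $e(t)=\frac12\|u_0\|_2^2+\int_0^t\langle f,u\rangle\,ds$. The \textbf{exceptional set} of $u$ is
\[
E=\big\{t\in[0,T]:\ \tfrac12\|u(t)\|_2^2\neq e(t)\big\}.
\]
The solution $u$ is \textbf{energy balanced} if $E$ has Lebesgue measure zero.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $u^\nu$ be a physical realization of $u$, with $f^\nu\to f$ strongly in $L^2_tL^2_x$. Assume one of the following:
\begin{itemize}
\item[(W0)] $\partial\Omega=\emptyset$, or $\alpha_\nu=O(\nu^{-1/4})$;
\item[(W1)] the $\alpha_\nu\in[0,\infty]$ are arbitrary and, for each $\delta>0$,
\[
\|\omega^\nu\|_{L^{8/3}(\partial\Omega\times(\delta,T))}=O(\nu^{-9/16});
\]
\item[(W2)] the $u^\nu$ satisfy the no-slip condition and, for each $\delta>0$,
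\[
\|\omega^\nu\|_{L^{5/2}(\partial\Omega\times(\delta,T))}=O(\nu^{-3/5}).
\]
\end{itemize}
Then these statements are equivalent:
\begin{enumerate}
\item $u$ is energy balanced;
\item $u^\nu\to u$ strongly in $L^2(0,T;L^2(\Omega))$;
\item there is a null set $N\subset(0,T]$ such that $u^\nu\to u$ in $C(K;L^2(\Omega))$ for every compact $K\subset[0,T]\setminus N$.
\end{enumerate}
When they hold, $\int_0^T\varepsilon_\nu\,dt\to0$, the set $E$ is an $F_\sigma$ subset of $(0,T]$, and one can take $N=E$. Moreover, $u^\nu(t)$ does not converge strongly for any $t\in E$.

In particular, $u^\nu\to u$ in $C([0,T];L^2(\Omega))$ if and only if $E=\emptyset$.
\end{theorem}

\begin{remark}
A laminar boundary layer has wall vorticity of order $\nu^{-1/2}$, and both (W1) and (W2) allow more than this. Thus a strongly convergent no-slip realization can lose energy only if its wall vorticity exceeds the laminar size by an unbounded multiple of $\nu^{-1/10}$. If the slip velocities are bounded in $L^{8/3}(\partial\Omega\times(0,T))$, then \eqref{eq:navier} shows that (W1) holds for all $\alpha_\nu=O(\nu^{-9/16})$.
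\end{remark}

\begin{remark}
The proof shows that (2) implies all the other conclusions even if $f^\nu$ converges only weakly in $L^2_tL^2_x$. It never uses the Euler equations for $u$.
\end{remark}

The description of $E$ in Theorem \ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:times}
Let $\Omega=\T^2$ and let $N\subset(0,T]$ be an $F_\sigma$ set of measure zero. There is an energy balanced solution $u$ with $E=N$ which has a smooth physical realization such that $f^\nu\to f$ in $C([0,T];L^2)$.

If $N$ is compact and nonempty, one can take $u_0^\nu=u_0\in C^\infty$ and arrange that $u(t)=0$ and $\|u^\nu(t)\|_2\to1$ for all $t\in N$.
\end{theorem}

\begin{remark}
Already for $N=\{T\}$, this realization satisfies the hypotheses and the first two conditions of \cite[Theorem 2.8]{JLLN}, but is not Cauchy in $C([0,T];L^2)$. The third condition of that theorem is therefore not equivalent to the others. The argument in \cite[Section 3.4]{JLLN} changes $u$ on a null set of times once to make $\|u(t)\|_2$ continuous, and once to make $u$ weakly continuous. These two representatives need not agree. The equivalence of the first two conditions in \cite{JLLN} is unaffected.
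\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with consequences of the energy identity, and then prove the enstrophy inequality. The two directions of the equivalence follow in subsections \ref{sec:nec} and \ref{sec:suff}. Constants denoted by $C$ never depend on $\nu$.

\subsection{A priori estimates}

\begin{lemma}\label{lem:basic}
Let $u^\nu$ be a physical realization of $u$.
\begin{itemize}
\item[(a)] We have $\sup_t\|u^\nu(t)\|_2+\nu\int_0^T\|u^\nu\|_{H^1}^2\,dt\le C$.
\item[(b)] The limit has a weakly continuous representative, with $u(0)=u_0$, and $u^\nu(t_\nu)\wto u(t)$ in $L^2$ whenever $t_\nu\to t$.
\item[(c)] If $f^\nu\to f$ or $u^\nu\to u$ strongly in $L^2_tL^2_x$, then $e_\nu\to e$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:energy}, the first formula in \eqref{eq:eps}, and Korn's inequality $\|v\|_{H^1}\le C(\|Dv\|_2+\|v\|_2)$.

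For divergence-free $\phi\in C_c^\infty(\Omega)$, the derivative
\[
\frac{d}{dt}\langle u^\nu,\phi\rangle=\int_\Omega u^\nu\otimes u^\nu:\nabla\phi+\nu\langle u^\nu,\Delta\phi\rangle+\langle f^\nu,\phi\rangle
\]
is bounded in $L^2(0,T)$. By the Arzel\`a--Ascoli theorem, $\langle u^\nu,\phi\rangle$ converges uniformly, its limit being identified by the weak-$*$ convergence. Such $\phi$ are dense in $H$, so (b) follows from (a).

In (c), pointwise convergence holds because one factor in the work integral converges strongly and the other weakly. It is uniform because $e_\nu'$ is bounded in $L^2(0,T)$.
\end{proof}

Conditions (W1) and (W2) both take the form
\begin{equation}\label{eq:W}
\sup_\nu\ \nu^{3/2}\int_\delta^T\!\!\int_{\partial\Omega}|\omega^\nu|^q<\infty\qquad\text{for each }\delta>0,
\end{equation}
with $q=8/3$ and $q=5/2$, respectively. The same is true of (W0).

\begin{lemma}\label{lem:W0}
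Condition (W0) implies \eqref{eq:W} with $q=8/3$.
\end{lemma}

\begin{proof}
We may assume $\partial\Omega\ne\emptyset$. The trace inequality in $W^{1,1}$, followed by the H\"older and Gagliardo--Nirenberg inequalities, gives
\[
\int_{\partial\Omega}|v|^{8/3}\le C\|v\|_{10/3}^{5/3}\|v\|_{H^1}\le C\|v\|_2\|v\|_{H^1}^{5/3}.
\]
By Lemma \ref{lem:basic}(a), $\int_0^T\int_{\partial\Omega}|u^\nu|^{8/3}\le C\nu^{-5/6}$. In view of \eqref{eq:navier}, the quantity in \eqref{eq:W} is at most $C\nu^{2/3}(1+\alpha_\nu)^{8/3}$, which is bounded.
\end{proof}

\subsection{An enstrophy inequality in the presence of walls}\label{sec:enst}

In this subsection $\nu$ is fixed and dropped from the notation for the solution. Constants depend only on $\Omega$.

\begin{proposition}\label{prop:enst}
Let $u$ solve \eqref{eq:ns}. Let $q=8/3$, or let $q=5/2$ and assume the no-slip condition. Then $\omega=\theta+\zeta$, where for every $t_0\in(0,T)$ we have $\theta\in L^2(t_0,T;H^1_0(\Omega))$ and
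\begin{multline}\label{eq:enst}
\int_{t_0}^T\big(\nu\|\nabla\theta\|_2^2+\|\zeta\|_3^3\big)\,dt\le C\|\omega(t_0)\|_2^2\\
+C\int_{t_0}^T\Big(\sqrt\nu\int_{\partial\Omega}|\omega|^q+\frac1\nu\|f\|_2^2+\|u\|_{H^1}^2+1\Big)\,dt.
\end{multline}
\end{proposition}

If $\partial\Omega=\emptyset$, this is the usual enstrophy inequality, with $\theta=\omega$ and $\zeta=0$. So assume $\partial\Omega\neq\emptyset$, and let $d=\dist(\cdot,\partial\Omega)$. We use the following classical estimates, for which see \cite{BF} and \cite[Theorem IV.6.1]{Galdi}. Their proofs are by localization and apply equally to subdomains of $\T^2$.
\begin{itemize}
\item Hardy's inequalities: $\|g/d\|_3\le C\|g\|_{W^{1,3}}$ for $g\in W^{1,3}_0$, and $\|g/d^2\|_2\le C\|g\|_{H^2}$ for $g\in H^2_0$.
\item The solution of $-\Delta v+\nabla\pi=F$, $\dv v=0$, $v|_{\partial\Omega}=0$ satisfies $\|v\|_{H^2}\le C\|F\|_2$ and $\|v\|_{W^{1,3}}\le C\|F\|_{W^{-1,3}}$.
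\item If $\psi|_{\partial\Omega}=0$, then $\|\psi\|_{W^{2,p}}\le C\|\Delta\psi\|_p$ for $p=2,3$.
\item If $v\in H$, then $\|v\|_{H^2}\le C(\|\curl v\|_{H^1}+\|v\|_2)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:enst}]
\textbf{Step 1: (the modified enstrophy)} Let $\rho$ solve $-\Delta\rho=1$ in $\Omega$, with $\rho=0$ on $\partial\Omega$. By Hopf's lemma, $C^{-1}d\le\rho\le Cd$ in $\Omega$, and $|\nabla\rho|\ge C^{-1}$ in a fixed tubular neighborhood $\Gamma=\{d<r_0\}$.

Set $\gamma=q-2\in(0,1)$ and $\kappa=\Lambda\nu^{-1/2}$, where $\Lambda\ge1$ will be chosen later. Until then, constants are independent of $\Lambda$. For $s\in\R$ and $r\ge0$, define
\[
\Phi(s,r)=s^2\Big(z-\frac{z^2}{2}\Big),\qquad z=\min\{\kappa r|s|^\gamma,1\}.
\]
The profile in $z$ is also used in \cite{Dem}, with a layer thickness depending only on time. Here the thickness depends on the vorticity $s$.

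Where $z=1$, we have $\Phi=s^2/2$. Where $z<1$,
\begin{align*}
\Phi_s&=s\big[(2+\gamma)z-(1+\gamma)z^2\big],& \Phi_r&=\kappa|s|^q(1-z),\\
\Phi_{ss}&=(1+\gamma)z\big[(2+\gamma)-(1+2\gamma)z\big],& \Phi_{rr}&=-\kappa^2|s|^{2+2\gamma},
\end{align*}
and $|\Phi_{sr}|\le C\kappa|s|^{1+\gamma}$. The first derivatives match at $z=1$, so $\nabla\Phi$ is locally Lipschitz. Since $\gamma<1$, we have $0\le\Phi_{ss}\le C$. In particular, $\Phi$ is convex in $s$. Also $0\le\Phi\le s^2/2$.

From now on $\Phi$ and its derivatives are evaluated at $(\omega,\rho)$. Put
\[
\theta=\Phi_s,\qquad \zeta=\omega-\theta,\qquad B=B(t)=\{\kappa\rho|\omega|^\gamma<1\}.
\]
Then $|\zeta|\le C|\omega|\one_B$. For almost every $t$ we have $\omega\in H^1$, so $\Phi$, $\Phi_s$ and $\Phi_r$ belong to $W^{1,p}(\Omega)$ for all $p<2$. Their traces are $0$, $0$ and $\kappa|\omega|^q$. Their gradients are given by the chain rule, using the formulas for $z<1$ on $B$ and those for $\Phi=s^2/2$ off $B$. Hence
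\begin{equation}\label{eq:gradtheta}
|\nabla\theta|\le\Phi_{ss}|\nabla\omega|+C\kappa|\omega|^{1+\gamma}\one_B .
\end{equation}
Now $\omega\in C([t_0,T];L^2)\cap L^2(t_0,T;H^1)\subset L^4(\Omega\times(t_0,T))$. It follows that $\theta\in L^2(t_0,T;H^1_0)$.

\textbf{Step 2: (evolution)} The equation $\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega+\curl f$ holds in $L^2(t_0,T;H^{-1})$. By convexity, the increment of $\int_\Omega\Phi$ from $t$ to $t+h$ lies between
\[
\langle\omega(t+h)-\omega(t),\theta(t)\rangle\quad\text{and}\quad\langle\omega(t+h)-\omega(t),\theta(t+h)\rangle .
\]
Dividing by $h$ and letting $h\to0$ gives $\frac{d}{dt}\int_\Omega\Phi=\langle\partial_t\omega,\theta\rangle$.

Since $\int_\Omega u\cdot\nabla\Phi=0$, the transport term contributes $\int_\Omega\Phi_r\,u\cdot\nabla\rho$. The viscous term contributes
\[
-\nu\int_\Omega\Phi_{ss}|\nabla\omega|^2-\nu\int_\Omega\Phi_{sr}\nabla\omega\cdot\nabla\rho .
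\]
The divergence theorem, applied to $\Phi_r\nabla\rho$, gives
\[
-\int_\Omega\Phi_{sr}\nabla\omega\cdot\nabla\rho=\kappa\int_{\partial\Omega}|\omega|^q|\nabla\rho|+\int_\Omega\big(\Phi_{rr}|\nabla\rho|^2-\Phi_r\big).
\]
The force contributes $-\langle f,\nabla^\perp\theta\rangle$. As $0\le\Phi_r\le\kappa|\omega|^q\one_B$ and $\nu\kappa^2=\Lambda^2$, we obtain
\begin{multline}\label{eq:evol}
\frac{d}{dt}\int_\Omega\Phi+\nu\int_\Omega\Phi_{ss}|\nabla\omega|^2+\Lambda^2\int_B|\omega|^{2+2\gamma}|\nabla\rho|^2\\
\le I+C\Lambda\sqrt\nu\int_{\partial\Omega}|\omega|^q+\|f\|_2\|\nabla\theta\|_2,
\end{multline}
where
\[
I=\kappa\int_B|\omega|^q\,|u\cdot\nabla\rho| .
\]

Define
\[
Q=\Lambda^2\int_B|\omega|^{2+2\gamma},\qquad \cD=\nu\|\nabla\theta\|_2^2+Q.
\]
On $B\setminus\Gamma$ we have $\Lambda|\omega|^\gamma\le\sqrt\nu/\rho\le C$, so this set contributes at most $C$ to $Q$. On $\Gamma$, the gradient $|\nabla\rho|$ is bounded below. Together with \eqref{eq:gradtheta}, this shows that the two nonnegative terms on the left of \eqref{eq:evol} add up to at least $3c_0\cD-C$, with $c_0=c_0(\Omega)>0$. Young's inequality for the force now yields
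\begin{equation}\label{eq:evol2}
\frac{d}{dt}\int_\Omega\Phi+2c_0\cD\le I+C\Lambda\sqrt\nu\int_{\partial\Omega}|\omega|^q+\frac C\nu\|f\|_2^2+C.
\end{equation}
We also have $\|\zeta\|_3^3\le C(Q+1)$. So \eqref{eq:enst} follows by integration once we show that, for a suitable $\Lambda=\Lambda(\Omega)$,
\begin{equation}\label{eq:goal}
I\le c_0\cD+C\big(1+\|u\|_{H^1}^2\big).
\end{equation}

\textbf{Step 3: (no-slip, $q=5/2$)} Here $Q=\Lambda^2\|\omega\one_B\|_3^3$. We have $\Delta u=\nabla^\perp\theta+\nabla^\perp\zeta$ and $u|_{\partial\Omega}=0$. By uniqueness for the Stokes problem, $u=v+w$, where $v$ and $w$ solve that problem with right-hand sides $-\nabla^\perp\theta$ and $-\nabla^\perp\zeta$. Thus
\[
\|v\|_{H^2}\le C\|\nabla\theta\|_2,\qquad \|w\|_{W^{1,3}}\le C\|\omega\one_B\|_3 .
\]
The function $V=v\cdot\nabla\rho$ vanishes on $\partial\Omega$. So does its normal derivative, because there
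\[
\partial_{\bn}V=-|\nabla\rho|\,\bn\cdot\partial_{\bn}v=-|\nabla\rho|\dv v=0 .
\]
Hence $V\in H^2_0$. The definition of $B$ gives the two bounds
\[
\kappa|\omega|^{5/2}\le\frac{\omega^2}{\rho},\qquad \kappa|\omega|^{5/2}\le\frac{|\omega|^{3/2}}{\kappa\rho^2}\qquad\text{on }B.
\]
We use the first for $w$ and the second for $v$. By Hardy's inequalities,
\begin{align*}
I&\le C\|\omega\one_B\|_3^2\,\|w/\rho\|_3+\kappa^{-1}\|\omega\one_B\|_3^{3/2}\,\|V/\rho^2\|_2\\
&\le C\Lambda^{-2}\big(Q+Q^{1/2}\sqrt\nu\,\|\nabla\theta\|_2\big)\le C\Lambda^{-2}\cD .
\end{align*}
Choosing $\Lambda$ large proves \eqref{eq:goal}.

\textbf{Step 4: (arbitrary friction, $q=8/3$)} Take $\Lambda=1$, so that $Q=\int_B|\omega|^{10/3}$. Let $w=\nabla^\perp\psi$, where $\Delta\psi=\zeta$ and $\psi|_{\partial\Omega}=0$, and let $v=u-w$. Both fields are tangent to the boundary, and $\curl v=\theta$. Consequently
\begin{equation}\label{eq:vw}
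\begin{gathered}
\|w\|_{W^{1,3}}\le C\|\omega\one_B\|_3,\qquad \|v\|_{H^1}\le C\|u\|_{H^1},\\
\|v\|_{H^2}\le C\big(\|\nabla\theta\|_2+\|u\|_{H^1}\big).
\end{gathered}
\end{equation}
Fix $\epsilon>0$. We have $\kappa|\omega|^q\le\omega^2/\rho$ on $B$, and $w\cdot\nabla\rho\in W^{1,3}_0$. By Hardy's inequality, $w$ contributes to $I$ at most
\[
C\|\omega\one_B\|_3^3\le\epsilon Q+C_\epsilon .
\]
On $B\setminus\Gamma$ the factor $\kappa|\omega|^q$ is bounded, so $v$ contributes at most $C\|u\|_{H^1}$ there.

It remains to treat $v$ on $B\cap\Gamma$. Let $V=v\cdot\nabla\rho\in H^2\cap H^1_0$. Write points of $\Gamma$ as $\sigma-r\bn(\sigma)$, with $\sigma\in\partial\Omega$ and $0<r<r_0$. Let $m(\sigma)$ be the supremum of $|\nabla V|$ along this normal segment. Then $|V|\le r\,m(\sigma)$. The one-dimensional inequality $\|g\|_\infty^2\le C\|g\|_{L^2}\|g\|_{H^1}$, applied on each segment, gives
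\begin{equation}\label{eq:m}
\int_{\partial\Omega}m^2\le C\|v\|_{H^1}\|v\|_{H^2}.
\end{equation}
On $B\cap\Gamma$ the integrand $\kappa|\omega|^{8/3}|V|$ is at most $m\kappa r|\omega|^{8/3}$. By Young's inequality, this is at most $\epsilon|\omega|^{10/3}+C_\epsilon(m\kappa r)^5$. It is also at most $Cm(\kappa r)^{-3}$, because $|\omega|\le C(\kappa r)^{-3/2}$ on $B$. Since
\[
\int_0^\infty\min\big\{(m\kappa r)^5,\ m(\kappa r)^{-3}\big\}\,dr=\frac{2m^2}{3\kappa}=\frac23\sqrt\nu\,m^2,
\]
the contribution in question is at most $\epsilon Q+C_\epsilon\sqrt\nu\int_{\partial\Omega}m^2$. Using \eqref{eq:vw} and \eqref{eq:m}, we arrive at
\[
I\le2\epsilon Q+C_\epsilon\big(1+\|u\|_{H^1}^2+\sqrt\nu\,\|\nabla\theta\|_2\|u\|_{H^1}\big).
\]
Taking $\epsilon=c_0/2$ and applying Young's inequality to the last term gives \eqref{eq:goal}.
\end{proof}

\begin{remark}
The no-slip exponent is the one dictated by scaling. A term $\nu^a\int_{\partial\Omega}|\omega|^q$ has the physical dimensions of $\frac{d}{dt}\int_\Omega\omega^2$ only for $a=1/2$ and $q=5/2$.
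\end{remark}

\subsection{Energy balance implies strong convergence}\label{sec:nec}

This direction needs no hypothesis at the wall. It is the argument of \cite{LMP,JLLN}, carried out at individual times.

\begin{proposition}\label{prop:nec}
Let $u^\nu$ be a physical realization of $u$ such that $e_\nu\to e$ uniformly. Then $\frac12\|u\|_2^2\le e$ on $[0,T]$, and $E$ is an $F_\sigma$ subset of $(0,T]$. Moreover, $u^\nu\to u$ in $C(K;L^2)$ for every compact $K\subset[0,T]\setminus E$.
\end{proposition}

\begin{proof}
If $t_\nu\to t$, then Lemma \ref{lem:basic}(b) and \eqref{eq:energy} give
\begin{equation}\label{eq:sandwich}
\tfrac12\|u(t)\|_2^2\le\liminf_{\nu\to0}\tfrac12\|u^\nu(t_\nu)\|_2^2\le\limsup_{\nu\to0}\tfrac12\|u^\nu(t_\nu)\|_2^2\le e(t).
\end{equation}
The function $e-\frac12\|u\|_2^2$ is therefore nonnegative. It is upper semicontinuous and vanishes at $0$. So $E$ is the union of the compact sets $\{e-\frac12\|u\|_2^2\ge1/j\}$, none of which contains $0$.

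Let $K\subset[0,T]\setminus E$ be compact. On $K$ the function $u$ is weakly continuous and has continuous norm, so it is strongly continuous. If $t_\nu\in K$ and $t_\nu\to t$, then equality holds throughout \eqref{eq:sandwich}, and thus $u^\nu(t_\nu)\to u(t)$ strongly. Hence $\|u^\nu(t_\nu)-u(t_\nu)\|_2\to0$. The same holds along subsequences, so the convergence is uniform on $K$.
\end{proof}

\subsection{Strong convergence implies energy balance}\label{sec:suff}

\begin{proposition}\label{prop:suff}
Let $u^\nu$ be a physical realization of $u$ satisfying (W0), (W1) or (W2). If $u^\nu\to u$ in $L^2_tL^2_x$, then $\int_0^T\varepsilon_\nu\,dt\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:W0}, condition \eqref{eq:W} holds with an exponent $q$ to which Proposition \ref{prop:enst} applies.

\textbf{Step 1: (positive times)} Fix $\delta\in(0,T)$. By Lemma \ref{lem:basic}(a), there is a time $t_0\in(\delta/2,\delta)$, depending on $\nu$, with $\nu\|\omega^\nu(t_0)\|_2^2\le C/\delta$. Multiply \eqref{eq:enst} by $\nu$. By \eqref{eq:W} and Lemma \ref{lem:basic}(a), there is an $M$ independent of $\nu$ such that
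\begin{equation}\label{eq:M}
\int_\delta^T\big(\nu^2\|\nabla\theta^\nu\|_2^2+\nu\|\zeta^\nu\|_3^3+\nu\|\omega^\nu\|_2^2\big)\,dt\le M.
\end{equation}

We now split the velocity into a smooth part and a small part, in the spirit of \cite{DP2}. Let $\phi$ be any smooth vector field on $\overline\Omega\times[0,T]$. Since $\theta^\nu\in H^1_0$,
\[
\|\omega^\nu\|_2^2=-\langle u^\nu-\phi,\nabla^\perp\theta^\nu\rangle+\langle\curl\phi,\omega^\nu-\zeta^\nu\rangle+\langle\omega^\nu,\zeta^\nu\rangle .
\]
Multiplying by $\nu$, integrating and using \eqref{eq:M}, we find
\[
\nu\int_\delta^T\|\omega^\nu\|_2^2\,dt\le\sqrt M\,\|u^\nu-\phi\|_{L^2_tL^2_x}+C_{M,\phi}\,\nu^{1/2}+C_M\,\nu^{1/6}.
\]
Letting $\nu\to0$ and then $\phi\to u$ in $L^2_tL^2_x$ shows that the left-hand side tends to zero.

The inequality $\int_{\partial\Omega}|v|^2\le C\|v\|_2\|v\|_{H^1}$ and Lemma \ref{lem:basic}(a) give $\|u^\nu\|_{L^2(\partial\Omega\times(0,T))}\le C\nu^{-1/4}$. Therefore, by \eqref{eq:W},
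\[
\nu\int_\delta^T\!\!\int_{\partial\Omega}|\omega^\nu||u^\nu|\le C_\delta\,\nu^{\frac34-\frac3{2q}}\longrightarrow0 .
\]
The second formula in \eqref{eq:eps} now yields $\int_\delta^T\varepsilon_\nu\,dt\to0$.

\textbf{Step 2: (the initial time)} By Step 1, \eqref{eq:energy} and Lemma \ref{lem:basic}(b),(c), for every $\delta\in(0,T)$ we have
\[
\limsup_{\nu\to0}\int_0^T\varepsilon_\nu\,dt=\limsup_{\nu\to0}\Big(e_\nu(\delta)-\frac12\|u^\nu(\delta)\|_2^2\Big)\le e(\delta)-\frac12\|u(\delta)\|_2^2 .
\]
As $\delta\to0$, we have $u(\delta)\wto u_0$ and $e(\delta)\to\frac12\|u_0\|_2^2$. The upper limit of the right-hand side is thus at most zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basic}(c), $e_\nu\to e$ uniformly. Proposition \ref{prop:nec} shows that (1) implies (3), with $N=E$. Dominated convergence shows that (3) implies (2).

Assume (2). By Proposition \ref{prop:suff} and \eqref{eq:energy}, $\frac12\|u^\nu\|_2^2\to e$ uniformly on $[0,T]$. Along a subsequence, $u^\nu(t)\to u(t)$ for almost every $t$, and (1) follows. For $t\in E$, the limit of $\|u^\nu(t)\|_2$ exceeds the norm of the weak limit $u(t)$, so the convergence is not strong.

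Finally, convergence in $C([0,T];L^2)$ implies (2), and then $E=\emptyset$ by what we just proved. The converse is contained in Proposition \ref{prop:nec}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $\Omega=\T^2$, with coordinates $(x,y)$. To prove Theorem \ref{thm:times}, we double the frequency of a shear flow infinitely often in finite time, using forces that tend to zero. The idea of passing between parallel flows by interchanging layers with a small force goes back to Shnirelman \cite{Shn}. We need to control both the duration of an interchange and the force at each instant, so we give an explicit construction.

Let $S$ be the $1$-periodic function equal to $1$ on $(0,\frac12)$ and to $-1$ on $(\frac12,1)$. Let $\varrho\ge0$ be smooth and even, with integral one and support in $\{\frac12\le|y|\le1\}$. Put $\varrho_h=h^{-1}\varrho(\cdot/h)$. Finally, let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

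\subsection{Interchanging two layers}

\begin{lemma}\label{lem:swap}
For $0<h\le\frac14$ there are smooth functions $U,V$ of $(x,y,t)\in\R^3$, with period $1$ in $x$ and period $4$ in $y$, such that $\partial_xU+\partial_yV=0$ and the following hold with $C$ independent of $h$.
\begin{itemize}
\item[(i)] $(U,V)=(S(\cdot/4)*\varrho_h,0)$ for $t\le-1$, and $(U,V)=(S(\cdot/2)*\varrho_h,0)$ for $t\ge1$.
\item[(ii)] $|U|\le1$, $|V|\le C$, $\int_0^4U\,dy=0$, and $U=V=0$ for $|y|\le h/2$.
\item[(iii)] With $\cL=\partial_t+U\partial_x+V\partial_y$, we have, for all $t$,
\[
\|\cL U(t)\|_{L^2((0,1)\times(0,4))}\le Ch^{1/4},\qquad |\cL V|\le C/h .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: (a layered flow)} For $k\in\Z$, let $a_k=\chi(x-t+k)$ and $b_k=\chi(x+t+k)$. Define interfaces
\[
\eta_{2k}=1+a_k+b_k,\qquad \eta_{2k+1}=1+a_{k+1}+b_k .
\]
With $\beta(\xi)=\chi(\xi+1)-\chi(\xi)\ge0$, we have
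\begin{equation}\label{eq:thick}
\eta_{2k+1}-\eta_{2k}=\beta(x-t+k),\qquad \eta_{2k+2}-\eta_{2k+1}=\beta(x+t+k).
\end{equation}
Thus $\eta_j$ increases from $1$ to $3$ as $j$ runs through $\Z$.

Denote $x$-derivatives by primes. In the layer $\eta_j<y<\eta_{j+1}$, prescribe the velocity $(U_j,V_j)$ given by
\[
(U_{2k},V_{2k})=(1,\,2b_k'),\qquad (U_{2k+1},V_{2k+1})=(-1,\,-2a_{k+1}').
\]
Prescribe $(1,0)$ for $0<y<1$ and $(-1,0)$ for $3<y<4$, and extend with period $4$ in $y$. The resulting field $(U^0,V^0)$ has period $1$ in $x$, since a unit shift of $x$ only relabels the layers. With $\sigma_j=2(-1)^j$, direct substitution gives
\begin{equation}\label{eq:jumps}
U_j-U_{j-1}=\sigma_j,\qquad V_j-V_{j-1}=\sigma_j\eta_j',\qquad \partial_t\eta_j+U_j\eta_j'=V_j .
\end{equation}
The even layers have total thickness $1$, so $\int_0^4U^0\,dy=0$.

The layer with index $2k$ is nonempty only if $|x-t+k|<1$. This forces $b_k=0$ when $t\le-1$, and $b_k=1$ when $t\ge1$. So the even layers fill $1<y<2$ in the first case and $2<y<3$ in the second. Hence $U^0=S(y/4)$ for $t\le-1$, and $U^0=S(y/2)$ for $t\ge1$.

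\textbf{Step 2: (smoothing)} Let $(U,V)$ be the convolution of $(U^0,V^0)$ with $\varrho_h$ in the variable $y$. For $|y|\le\frac12$, the function $U$ depends only on $y$, and $V=0$. By the choice of $\varrho$, we have $U=0$ for $|y|\le h/2$.

Let $\cH(y)=\int_{-\infty}^y\varrho_h$. For $\frac12\le y\le\frac72$, and $(x,t)$ near $[0,1]\times[-1,1]$, the first two relations in \eqref{eq:jumps} give
\[
U=1+\sum_{|j|\le7}\sigma_j\cH(y-\eta_j),\qquad V=\sum_{|j|\le7}\sigma_j\eta_j'\,\cH(y-\eta_j).
\]
The same formulas, with a different finite range of $j$, hold near any other $(x,t)$. They show that $(U,V)$ is smooth and divergence-free, and that $|\cL V|\le C/h$. For $|t|\ge1$ we have $\partial_xU=0$, and hence $V=0$. This proves (i) and (ii).

\textbf{Step 3: (the horizontal acceleration)} We may assume $|t|\le1$ and $\frac12\le y\le\frac72$, since $\cL U=0$ in the rest of the period cell. Then $\cL U=\sum_j\sigma_j\varrho_h(y-\eta_j)G_j$, where, by \eqref{eq:jumps},
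\begin{align*}
G_j&=V-\partial_t\eta_j-U\eta_j'=(V-V_j)-(U-U_j)\eta_j'\\
&=\sum_{|i|\le7}\sigma_i(\eta_i'-\eta_j')\big[\cH(y-\eta_i)-\one_{\{i\le j\}}\big].
\end{align*}
If $|y-\eta_j|<h$, the bracket vanishes unless $|\eta_i-\eta_j|<2h$. In that case every layer between $\eta_i$ and $\eta_j$ is thinner than $2h$. By \eqref{eq:thick}, on the support of $\varrho_h(y-\eta_j)$ we therefore have
\[
|G_j|\le C\sum_{|k|\le4}\big(g(x-t+k)+g(x+t+k)\big),\qquad g=|\beta'|\one_{\{\beta<2h\}} .
\]
The function $\beta$ vanishes outside $[-1,1]$ and is monotone on $[-1,0]$ and on $[0,1]$. Hence $\int g\le4h$. Since $\beta\ge0$, we also have $|\beta'|^2\le2\|\beta''\|_\infty\beta$, and so $g\le Ch^{1/2}$. It follows that $\int g^2\le Ch^{3/2}$. As $\int\varrho_h^2\le C/h$, we conclude that $\|\cL U(t)\|_{L^2}^2\le Ch^{1/2}$.
\end{proof}

\subsection{Doubling the frequency of a shear flow}

For $n\ge4$, set $\lambda_n=2^{-n/16}$ and $w_n=2^{-3n/2-2}$. Define the steady shear flows
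\[
s_n=\big((S(2^n\,\cdot)*\varrho_{w_n})(y),\,0\big).
\]
They satisfy $|s_n|\le1$, and $|s_n|=1$ outside a set of measure $O(2^{-n/2})$.

\begin{lemma}\label{lem:double}
For $n\ge4$ there is a smooth divergence-free field $v_n^+$ on $\T^2\times\R$, equal to $s_n$ for $t\le0$ and to $s_{n+1}$ for $t\ge3\lambda_n$. It vanishes in a time-independent neighborhood of the lines $y\in2^{-n}\Z$. For all $t$,
\[
|v_n^+|\le C,\qquad \|v_n^+\|_{H^{-1}}+\|\partial_tv_n^++v_n^+\cdot\nabla v_n^+\|_2\le C\lambda_n .
\]
There is also a field $v_n^-$ with the same properties which leads from $s_{n+1}$ to $s_n$.
\end{lemma}

\begin{proof}
Let $h=2^{-n/2}$, $\ell=2^{-n-2}$ and $\mu=\lceil1/\lambda_n\rceil$, so that $h\ell=w_n$. For $t\le2/\mu$, put
\[
v_n^+(x,y,t)=(U,\ \mu\ell V)(\mu x,\ y/\ell,\ \mu t-1).
\]
This field is divergence-free. Its acceleration is $(\mu\cL U,\mu^2\ell\cL V)$, whose $L^2$ norm is at most $C(\mu h^{1/4}+\mu^2\ell/h)\le C\lambda_n$.

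At $t=2/\mu$ the field has become $\tilde s=(S(2^{n+1}\cdot)*\varrho_{w_n},0)$. For later times, put
\[
v_n^+=\tilde s+\chi(\mu t-2)(s_{n+1}-\tilde s).
\]
This is a shear flow. Its acceleration has norm at most $C\mu\|s_{n+1}-\tilde s\|_2\le C\mu h^{1/2}\le C\lambda_n$.

At all times, the first component of $v_n^+$ is bounded, has period $2^{-n}$ in $y$, and has mean zero in $y$. The second component is $O(\mu\ell)$. This gives the $H^{-1}$ bound. The vanishing near $y\in2^{-n}\Z$ follows from Lemma \ref{lem:swap}(ii) and the choice of $\varrho$.

Finally, the transformation $v\mapsto(v_1,-v_2)(-x,y,3\lambda_n-t)$ preserves incompressibility and the norm of the acceleration, and it fixes steady shear flows. Applied to $v_n^+$, it produces $v_n^-$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:times}}

If $N=\emptyset$, the zero solution will do. Let $T_n=3\sum_{i\ge n}\lambda_i$, which decreases to zero.

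\textbf{Step 1: (a compact set)} Let $K\subset(0,T]$ be a nonempty compact null set. Choose $m\ge4$ with $T_m<\min K$. On each component $(a,b)$ of $\R\setminus K$, let $n_0$ be the least integer $n\ge m$ with $2T_n\le b-a$. Define $u$ on this component as follows:
\begin{itemize}
\item $u=s_{n_0}$ on $[a+T_{n_0},\,b-T_{n_0}]$;
\item for $n\ge n_0$, $u$ is a time translate of $v_n^+$ on $[b-T_n,\,b-T_{n+1}]$;
\item for $n\ge n_0$, $u$ is a time translate of $v_n^-$ on $[a+T_{n+1},\,a+T_n]$.
\end{itemize}
Intervals attached to an infinite endpoint are omitted. Set the level $n(t)$ equal to $n_0$ on the first interval and to $n$ on the others, with either choice at a common endpoint. For $t\notin K$, let $g=\partial_tu+u\cdot\nabla u$. For $t\in K$, put $u=g=0$ and $n(t)=\infty$.

The field $u$ is bounded, is smooth for $t\notin K$, and satisfies $u(0)=s_m$. For $t\notin K$,
\[
T_{n(t)+1}\le\dist(t,K),\qquad \|u(t)\|_{H^{-1}}+\|g(t)\|_2\le C\lambda_{n(t)} .
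\]
The first inequality shows that $n(t)\to\infty$ as $t$ approaches $K$. Hence $u$ is weakly continuous in $L^2$, and $g\in C([0,T];L^2)$.

For $M\ge m$, let $u^M(t)=s_M$ if $n(t)\ge M$, and $u^M(t)=u(t)$ otherwise. Only finitely many components have $n_0<M$. So $u^M$ consists of finitely many transitions joined by steady states, and it is smooth. Its acceleration is $g^M=g\one_{\{n(t)<M\}}$, so that
\begin{equation}\label{eq:gM}
\sup_t\|g^M(t)-g(t)\|_2\le C\lambda_M .
\end{equation}
For each $t\notin K$ we have $u^M(t)=u(t)$ once $M$ is large. Since $K$ is null and the fields are uniformly bounded, $u^M\to u$ in $L^2_tL^2_x$.

\textbf{Step 2: (adding viscosity)} Choose $\nu_M\downarrow0$ so that $\nu_M\sup_t\|\Delta u^M(t)\|_2\to0$. Let $\mathbb P$ be the Leray projector. Then $u^M$ solves \eqref{eq:ns} with viscosity $\nu_M$ and force $\mathbb P(g^M-\nu_M\Delta u^M)$. These forces converge to $f=\mathbb Pg$ in $C([0,T];L^2)$. By strong convergence, $u$ is a weak solution of the Euler equations with force $f$, and $u^M$ is a physical realization of it.

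By Theorem \ref{thm:main}, $u$ is energy balanced, and $E$ is the set of times at which strong convergence fails. For $t\in K$ we have $u(t)=0$ and $\|u^M(t)\|_2=\|s_M\|_2\to1$. Thus $E=K$, which proves the assertions for compact $N$.

\textbf{Step 3: (the general case)} Write $N=\bigcup_{j\ge1}K_j$, with each $K_j$ compact and nonempty. Apply Step 1 to $K_j$ with $m=m_j\ge j$, and call the resulting fields $u_j$, $g_j$ and $u_j^M$. Let $\Sigma_j=\{2^{-j}<y<2^{1-j}\}$, and define
\[
u=\sum_j\one_{\Sigma_j}u_j,\qquad g=\sum_j\one_{\Sigma_j}g_j,\qquad u^M=\sum_{j:\ m_j\le M}\one_{\Sigma_j}u_j^M .
\]
Each $u_j^M$ vanishes near $\partial\Sigma_j$. So $u^M$ is smooth and divergence-free, and its terms do not interact. By \eqref{eq:gM} and the bound $\|g_j\|_2\le C\lambda_{m_j}$, its acceleration differs from $g$ in $C([0,T];L^2)$ by at most $C\sum_j\lambda_{\max\{M,j\}}$. This tends to zero as $M\to\infty$.

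All the fields are uniformly bounded. Hence $u$ is weakly continuous, and $u^M(t)\to u(t)$ in $L^2$ for every $t\notin N$, including $t=0$. If $t\in K_j$, then $u(t)=0$ on $\Sigma_j$, whereas $\int_{\Sigma_j}|u^M(t)|^2\to|\Sigma_j|$. Adding viscosity as in Step 2 and applying Theorem \ref{thm:main}, we obtain $E=N$. \qed

\section{Conclusion}\label{sec:conclusion}

The equivalence of energy balance and strong convergence persists in the presence of solid walls. It holds for all finite-energy data when the friction is $O(\nu^{-1/4})$, and for any friction, including no-slip, under a bound on the wall vorticity that is weaker than the laminar one. On the torus, the possible sets of times at which strong convergence fails for an energy balanced limit are now completely described.

We have not decided whether the equivalence holds for no-slip flows with no hypothesis at the wall. Nor have we shown that the exponents $1/4$, $9/16$ and $3/5$ are optimal. By Theorem \ref{thm:main}, a no-slip counterexample would have to violate (W2), and a counterexample with Navier conditions would need $\nu^{1/4}\alpha_\nu$ to be unbounded.

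\end{document}
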